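# The classification of small braidings on quantum group weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke, Runkel and Schomerus showed that, for $q$ not a root of unity, the $R$-matrix gives a small braiding on the inclusion of finite-dimensional $U_q\mathfrak g$-modules into all weight modules of the unrolled quantum group. We determine all inclusions of full monoidal categories of weight modules that admit a small braiding. The maximal ones are indexed by the parabolic subalgebras $\mathfrak p\supset\mathfrak h$, and the known example belongs to $\mathfrak p=\mathfrak g$. We also prove that every small braiding is given by $R$ or $R_{21}^{-1}$ on each simple factor of $\mathfrak g$, up to a factor commuting with $U_q\mathfrak g\otimes U_q\mathfrak g$. In particular, a full monoidal category of weight modules admits a braiding if and only if it lies in the big category $\mathcal O$ of some Borel subalgebra containing $\mathfrak h$.

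## 1. Introduction

Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_k$ be a complex semisimple Lie algebra with simple factors $\mathfrak g_j$. Write $\Phi=\bigsqcup\Phi_j$ for the roots, $Q=\bigoplus Q_j$ for the root lattice, $P$ for the weight lattice and $W$ for the Weyl group. Fix $q\in\mathbb C^\times$, not a root of unity, and a logarithm of $q$. Put $U=U_q\mathfrak g$.

Let $\mathcal D$ be the category of weight modules of the unrolled quantum group. Its objects are the $U$-modules $X=\bigoplus_{\lambda\in\mathfrak h^*}X_\lambda$ on which $E_i,F_i$ have degrees $\pm\alpha_i$ and $K_\nu$ acts on $X_\lambda$ by $q^{(\nu,\lambda)}$ for $\nu\in Q$. Morphisms preserve the grading. Weight spaces may be infinite-dimensional. Let $\mathcal C\subset\mathcal D$ consist of the finite-dimensional modules with weights in $P$, that is, those of type 1.

Throughout, *subcategory* means full monoidal subcategory of $\mathcal D$. We assume no closure under sums, subobjects or duals.

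A **crossing** of a pair $(\mathcal A,\mathcal B)$ of subcategories is a natural isomorphism $c_{X,Y}:X\otimes Y\to Y\otimes X$, for $X\in\mathcal A$ and $Y\in\mathcal B$, satisfying the hexagon identities
$$c_{X\otimes X',Y}=(c_{X,Y}\otimes1)(1\otimes c_{X',Y}),\qquad c_{X,Y\otimes Y'}=(1\otimes c_{X,Y'})(c_{X,Y}\otimes1).$$
A **small braiding** on $\mathcal A\subset\mathcal B$ [FRS, §2.3] is a crossing of $(\mathcal A,\mathcal B)$ and a crossing of $(\mathcal B,\mathcal A)$ that agree on $\mathcal A\times\mathcal A$. For $\mathcal A=\mathcal B$ this is a braiding.

### Previous results

The main theorem of Franke, Runkel and Schomerus [FRS, Theorem 1.1] says that the $R$-matrix gives a small braiding on $\mathcal C\subset\mathcal D$. They prove the same with $\mathcal C$ replaced by all finite-dimensional objects of $\mathcal D$. They note that the $R$-matrix series does not terminate on arbitrary modules, which rules out this particular formula but not others.

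It is classical that $R$ acts on $X\otimes Y$ if $U^+$ acts locally finitely on $X$, or $U^-$ does on $Y$. In particular, the category $\mathcal O$ of all $U^+$-locally finite weight modules is braided; see [La] for a description of this kind of category as a relative centre.

Uniqueness theorems are known for the universal $R$-matrix and in the setting of finite-dimensional modules [KT, G]. We do not use them. Wang and Wojciechowski [WW] prove that the category of all finite-dimensional $U_q\mathfrak{sl}_2$-modules has no braiding. Their obstruction is a sign, which disappears for the unrolled quantum group.

### New results

For a weight vector $x\in X_\lambda$, put $\Omega(x)=\{\nu\in Q:(Ux)_{\lambda+\nu}\neq0\}$. For $\Sigma\subset\Phi$, let $\mathcal D(\Sigma)$ consist of the modules in which every weight vector satisfies
$$\Omega(x)\subset F-\mathbb N\Sigma\quad\text{for some finite set }F\subset Q.$$
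This category is monoidal because $U(x\otimes y)\subset Ux\otimes Uy$. We have $\mathcal D(\Phi)=\mathcal D$ and $\mathcal D(\Phi^+)=\mathcal O$, while $\mathcal D(\emptyset)$ consists of the sums of finite-dimensional modules.

For $\varphi\in\operatorname{Hom}(Q,\mathbb R)$, put
$$\mathsf p_\varphi=\{\beta\in\Phi:\varphi(\beta)\ge0\},\qquad \mathsf u_\varphi=\{\beta\in\Phi:\varphi(\beta)>0\}.$$
These are the roots of a parabolic subalgebra $\mathfrak p\supset\mathfrak h$ and of its nilradical. Let $E_\beta$, for $\beta\in\Phi$, be Lusztig's root vectors for any fixed reduced word of $w_0$.

**Theorem 1 (existence).** For subcategories $\mathcal A\subset\mathcal B$, the following are equivalent.

1. The inclusion $\mathcal A\subset\mathcal B$ admits a small braiding.
2. For every $\beta\in\Phi$, either $E_\beta$ is locally nilpotent on all objects of $\mathcal A$, or $E_{-\beta}$ is locally nilpotent on all objects of $\mathcal B$.
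3. For some $\varphi$, we have $\mathcal A\subset\mathcal D(\mathsf u_\varphi)$ and $\mathcal B\subset\mathcal D(\mathsf p_\varphi)$.

The inclusions $\mathcal D(\mathsf u_\varphi)\subset\mathcal D(\mathsf p_\varphi)$ are exactly the maximal inclusions admitting a small braiding. They are in bijection with the parabolic subalgebras containing $\mathfrak h$.

To describe the small braidings themselves, we need three notions.

For $\varepsilon\in\{\pm\}^k$, let $R^\varepsilon$ be the product over $j$ of the $R$-matrix $R^{(j)}$ of $\mathfrak g_j$ if $\varepsilon_j=+$, and of $(R^{(j)}_{21})^{-1}$ if $\varepsilon_j=-$. We call $R^\varepsilon$ **finite** on $X\otimes Y$ if it and its inverse have only finitely many nonzero homogeneous terms on each vector. In that case we put $\sigma^\varepsilon_{X,Y}=\mathrm{flip}\circ R^\varepsilon$.

An index $j$ is **active** on $\mathcal A$ if some $E_i$ or $F_i$ belonging to $\mathfrak g_j$ is nonzero on some object of $\mathcal A$.

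A **central factor** of $(\mathcal A,\mathcal B)$ is a natural family of automorphisms $Z_{X,Y}$ of $X\otimes Y$ that preserve each $X_\lambda\otimes Y_\mu$, commute with $U\otimes U$, and satisfy $Z_{X\otimes X',Y}=Z_{13}Z_{23}$ and $Z_{X,Y\otimes Y'}=Z_{13}Z_{12}$. Bicharacters of $\mathfrak h^*/Q$ give examples.

**Theorem 2 (uniqueness).** Let $\mathcal A,\mathcal B$ be any subcategories. The crossings of $(\mathcal A,\mathcal B)$ are exactly the families $\sigma^\varepsilon Z$, where $R^\varepsilon$ is finite on every $X\otimes Y$ with $X\in\mathcal A$, $Y\in\mathcal B$, and $Z$ is a central factor. The crossing determines $\varepsilon_j$ if $j$ is active on both categories. The other signs can be chosen freely.

**Corollary 3.**

- (a) An inclusion $\mathcal A\subset\mathcal D$ admits a small braiding if and only if every object of $\mathcal A$ is a sum of finite-dimensional modules.
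- (b) A subcategory admits a braiding if and only if it lies in $\mathcal D(w\Phi^+)$ for some $w\in W$. In particular, $\mathcal D$ admits no braiding.
- (c) If $\mathsf p_\varphi\supset\Phi^+$, the central factors in every small braiding on $\mathcal D(\mathsf u_\varphi)\subset\mathcal D(\mathsf p_\varphi)$ are bicharacters of the weights modulo $Q$.
- (d) If $\mathcal B\supset\mathcal O$, for example $\mathcal B=\mathcal D$, then $\mathcal C\subset\mathcal B$ has exactly $2^k$ small braidings, namely the $\sigma^\varepsilon$.

The theorem of [FRS] is contained in the implication (3)⇒(1) for $\varphi=0$. For $\mathfrak{sl}_3$ there are thirteen maximal inclusions: that one, six coming from Borel subalgebras, and six intermediate ones. An intermediate inclusion braids parabolic Verma modules with modules induced from arbitrary weight modules of the Levi factor. By [FRS, §2.3], each $\mathcal D(\mathsf p_\varphi)$ is then a braided module category over $\mathcal D(\mathsf u_\varphi)$.

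The main difficulty is that a subcategory need not contain any nontrivial finite-dimensional or highest weight module, and a crossing is not assumed to come from a completion of $U\otimes U$. The key step, Proposition 7, shows that every crossing extends uniquely to suitable finite-dimensional modules.

Two ingredients have known sources. We use matrix coefficients of the monodromy, which are familiar from [RS] and from the locally finite part of $U$ [JL]. The idea of extracting a parabolic subalgebra from locally nilpotent root vectors goes back to Fernando [Fe]; see [FHW] for a quantum version in type $A$.

## 2. Conventions and standard facts

We follow [J], so $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. The opposite coproduct, used in [FRS], reverses the tensor product and gives an equivalent classification. We suppress associators.

Let $T_i$ be Lusztig's automorphisms, with $T_i(E_i)=-F_iK_i$. For a reduced word $w_0=s_{i_1}\cdots s_{i_N}$, put
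$$\beta_m=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m},\quad E_{\beta_m}=T_{i_1}\cdots T_{i_{m-1}}(E_{i_m}),\quad E_{-\beta_m}=T_{i_1}\cdots T_{i_{m-1}}(F_{i_m}).$$
Let $\mathcal C_j\subset\mathcal C$ consist of the modules with weights in $Q_j$. We use the following standard facts, valid for $q$ not a root of unity.

**(F1)** The category $\mathcal C$ is semisimple, and its simple objects $V(\nu)$ have the classical characters. As a $U^+$-module, the simple module of lowest weight $-\nu$ is $U^+/\sum_iU^+E_i^{\langle\nu,\alpha_i^\vee\rangle+1}$. See [J, Ch. 5, 6.26, 8.30].

Thus $\mathcal C_j$ has the tensor product multiplicities of the adjoint group of $\mathfrak g_j$. This has two consequences. If $I\in\mathcal C_j$ is simple and nontrivial, every simple object of $\mathcal C_j$ is a summand of a tensor power of $I$. Also, every simple $V\in\mathcal C_j$ has the weight $0$, so $V(\nu)$ is a summand of $V\otimes V(\nu)$ for sufficiently dominant $\nu\in Q_j$.

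**(F2)** Let $\kappa$ act on $X_\lambda\otimes Y_\mu$ by $q^{-(\lambda,\mu)}$. The $R$-matrix has the product form of Kirillov–Reshetikhin and Levendorskii–Soibelman,
$$R=\Theta_{\beta_N}\cdots\Theta_{\beta_1}\kappa,\qquad \Theta_\beta=\sum_{r\ge0}c_{\beta,r}\,E_\beta^r\otimes E_{-\beta}^r,$$
with $c_{\beta,0}=1$ and all $c_{\beta,r}\ne0$. Its term of *degree* $\nu$ is the part that shifts weights by $(\nu,-\nu)$. The identities
$$R\Delta=\Delta^{\rm op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}$$
hold degree by degree on weight modules, and likewise for each $R^\varepsilon$. See [J, Ch. 7, 8.30].

**(F3)** For a reduced word $w=s_{i_1}\cdots s_{i_m}$, the span $U^-[w]$ of the monomials $E_{-\beta_m}^{r_m}\cdots E_{-\beta_1}^{r_1}$ depends only on $w$. See [J, 8.22–8.24].

**(F4)** For any total order on $\Phi$, the ordered monomials in the $E_\beta$, multiplied on the right by the $K_\nu$, span $U$. Indeed, $U$ has a filtration by a well-ordered monoid whose associated graded algebra is generated by the $q$-commuting images of the $E_\beta$ and $K_\nu$. See [DK, §1.7] and [DP, §10.1].

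We also need a remark on active indices. If $E_i$ or $F_i$ vanishes on $X$, then $K_i^2=1$ on $X$. Then $E_l$ and $F_l$ vanish whenever $(\alpha_i,\alpha_l)\ne0$, since they change the eigenvalue of $K_i^2$. The Dynkin diagram of $\mathfrak g_j$ is connected. So if $j$ is active on $X$, all $E_i$ and $F_i$ of $\mathfrak g_j$ are nonzero on $X$.

## 3. When the R-matrix is finite

Put $\Phi^\varepsilon=\bigcup_j\varepsilon_j\Phi_j^+$.

**Lemma 4.** For $X,Y\in\mathcal D$, the series $R^\varepsilon$ is finite on $X\otimes Y$ if and only if, for every $\beta\in\Phi^\varepsilon$, either $E_\beta$ is locally nilpotent on $X$ or $E_{-\beta}$ is locally nilpotent on $Y$. In particular, this condition does not depend on the reduced word.

*Proof.* Say that a series *terminates* if only finitely many of its homogeneous terms are nonzero on each vector. Products of terminating series terminate.

The part of $(R^\varepsilon)^{\pm1}$ with degrees in $Q_j$ is its $j$-th factor times an invertible diagonal operator. So $R^\varepsilon$ is finite exactly when each factor is. Exchanging $X$ and $Y$ handles a negative sign. We may therefore assume $R^\varepsilon=R$.

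If the condition holds, each $E_\beta\otimes E_{-\beta}$ is locally nilpotent. Then all $\Theta_\beta^{\pm1}$ terminate, and so do $R^{\pm1}$.

Conversely, let $R$ be finite and put $P_m=\Theta_{\beta_N}\cdots\Theta_{\beta_m}$. Then $P_1$ terminates. Suppose that $P_m$ terminates. The element $(s_{i_1}\cdots s_{i_{m-1}})^{-1}$ sends $\beta_m$ to a simple root and $\beta_{m+1},\dots,\beta_N$ to other positive roots. Hence the term of $P_m$ of degree $r\beta_m$ is $c_{\beta_m,r}E_{\beta_m}^r\otimes E_{-\beta_m}^r$.

So for all $x,y$ we have $E_{\beta_m}^rx\otimes E_{-\beta_m}^ry=0$ for large $r$. This forces the condition for $\beta_m$. Then $P_{m+1}=P_m\Theta_{\beta_m}^{-1}$ terminates, and we conclude by induction. ∎

In particular, $\sigma^\varepsilon_{X,Y}$ exists whenever $X$ or $Y$ is finite-dimensional. For constant signs we write $\sigma^+$ and $\sigma^-$, so that $\sigma^-_{X,Y}=(\sigma^+_{Y,X})^{-1}$. We put $\sigma=\sigma^+$.

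**Lemma 5.** Suppose $R^\varepsilon$ is finite on all $X\otimes Y$ with $X\in\mathcal A$, $Y\in\mathcal B$. Let $Z_{X,Y}$ be linear automorphisms of $X\otimes Y$ preserving each $X_\lambda\otimes Y_\mu$. Then $\sigma^\varepsilon Z$ is a crossing if and only if $Z$ is a central factor.

*Proof.* By (F2), $\sigma^\varepsilon$ is a crossing. An operator preserving both gradings commutes with $\Delta E_i$ if and only if it commutes separately with $E_i\otimes1$ and $K_i\otimes E_i$. The same holds for $F_i$. So $\sigma^\varepsilon Z$ is a natural morphism exactly when $Z$ is natural and commutes with $U\otimes U$.

In that case $Z_{13}$ commutes with $R^\varepsilon_{23}$ and $R^\varepsilon_{12}$. The two hexagon identities then reduce to the two multiplicativity conditions on $Z$. ∎

## 4. Extending a crossing to finite-dimensional modules

Let $V\in\mathcal C$ have a basis $(v_r)$. For morphisms $a:V\otimes X\to X$ and $b:X\to X\otimes V$, write
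$$a(v_r\otimes x)=a_rx,\qquad b(x)=\sum_r b_rx\otimes v_r.$$
Linear combinations of the $a_r$, or of the $b_r$, are called *coefficients*. We call $a$ a **probe** for $V$ if the operators $a_r$ are linearly independent, and likewise for $b$. Probes can be cancelled: for linear maps $f:M\to N\otimes V$ and $g:V\otimes M\to N$,
$$(1_N\otimes a)(f\otimes1_X)=0\ \Rightarrow\ f=0,\qquad(1_X\otimes g)(b\otimes1_M)=0\ \Rightarrow\ g=0.\tag{1}$$

Let $a,a'$ be probes of the first kind for $V,V'$ on $X,X'$. Then
$$(1_{X'}\otimes a)(\sigma_{V,X'}\otimes1_X)(1_V\otimes a'\otimes1_X)\tag{2}$$
is a probe for $V\otimes V'$ on $X'\otimes X$. For probes $b,b'$ of the second kind, so is
$$(1_{X'}\otimes b\otimes1_{V'})(1_{X'}\otimes\sigma_{V',X})(b'\otimes1_X).\tag{3}$$
Both claims follow by applying (1) twice and using that $\sigma$ is invertible.

**Lemma 6.**

- (a) Let $X\in\mathcal D$ and let $\lambda\in Q_j$ be dominant. Then $K_{-2\lambda}$ is a coefficient of a morphism $V\otimes X\to X$, and $K_{2\lambda}$ is a coefficient of a morphism $X\to X\otimes V'$, for some $V,V'\in\mathcal C_j$.
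- (b) If $j$ is active on $\mathcal A$, every simple object of $\mathcal C_j$ has probes of both kinds on objects of $\mathcal A$.

*Proof.* (a) Let $L=V(\lambda)$, with highest weight vector $v$. By (F2), the monodromy $\sigma_{X,L}\sigma_{L,X}$ sends $v\otimes x$ to $v\otimes K_{-2\lambda}x$ plus terms of lower weight in $L$. Composing with evaluation gives the required morphism $L^*\otimes L\otimes X\to X$.

For the second claim, let $L'$ be simple of lowest weight $-\lambda$. The same computation with the lowest weight vector, for the monodromy on $X\otimes L'$, gives $K_{2\lambda}$. Coevaluation turns this monodromy into a morphism $X\to X\otimes L'\otimes L'^*$.

(b) First, a nonzero morphism of either kind with $V$ simple is a probe. Indeed, the kernel of $v\mapsto a(v\otimes-)$ is a submodule, and so is the smallest subspace $V_0$ with $b(X)\subset X\otimes V_0$. This follows from the Hopf algebra identities
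$$u\otimes1=\sum\Delta(u_{(1)})(1\otimes Su_{(2)}),\qquad1\otimes u=\sum(Su_{(1)}\otimes1)\Delta(u_{(2)}).$$

Choose $X\in\mathcal A$ on which $j$ is active, and take $\lambda\in Q_j$ dominant and regular for $\mathfrak g_j$. Then $K_{\pm2\lambda}$ is not $U$-linear on $X$. Coefficients coming from trivial summands are $U$-linear. So each morphism in (a) is nonzero on some nontrivial simple summand, which therefore has a probe.

By (2) and (3), the tensor powers of that summand have probes, and hence so do their summands. Now apply (F1). ∎

Let $\widetilde{\mathcal A}$ be the smallest subcategory that is closed under finite sums and summands and contains $\mathcal A$ and all $\mathcal C_j$ with $j$ active on $\mathcal A$. It has the same active indices as $\mathcal A$.

**Proposition 7.** Every crossing $c$ of $(\mathcal A,\mathcal B)$ extends uniquely to a crossing of $(\widetilde{\mathcal A},\widetilde{\mathcal B})$.

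*Proof.* The inverse of a crossing of $(\mathcal A,\mathcal B)$ is a crossing of $(\mathcal B,\mathcal A)$. So it suffices to extend in the first variable. Fix $Y\in\mathcal B$ and write $\gamma_X=c_{X,Y}$.

*Step 1: simple modules.* Let $V\in\mathcal C_j$ be simple, with $j$ active on $\mathcal A$. Choose probes $b:X_0\to X_0\otimes V$ and $a:V\otimes X_1\to X_1$ with $X_0,X_1\in\mathcal A$. Define morphisms
$$\tilde a=\gamma_{X_1}(a\otimes1_Y)(1_V\otimes\gamma_{X_1}^{-1}):V\otimes Y\otimes X_1\to Y\otimes X_1,$$
$$\tilde b=(\gamma_{X_0}^{-1}\otimes1_V)(1_Y\otimes b)\gamma_{X_0}:X_0\otimes Y\to X_0\otimes Y\otimes V.$$
The endomorphism $(1\otimes a)(b\otimes1)$ of $X_0\otimes X_1$ lies in $\mathcal A$, because $\mathcal A$ is full. Naturality of $\gamma$ with respect to it, together with the hexagon identity, gives
$$\sum_s\tilde b_s\otimes a_s=\sum_r b_r\otimes\tilde a_r\qquad\text{on }X_0\otimes Y\otimes X_1.$$

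The $b_r$ are linearly independent, so there are finite linear combinations of matrix entries on $X_0$ that are dual to them. Applying these gives operators $\ell_{sr}$ on $Y$ with $\tilde a_r=\sum_s\ell_{sr}\otimes a_s$. Substituting back and using the independence of the $a_s$ gives $\tilde b_s=\sum_r b_r\otimes\ell_{sr}$.

Define $\gamma_V(v_r\otimes y)=\sum_s\ell_{sr}y\otimes v_s$. Then
$$(1_Y\otimes a)(\gamma_V\otimes1_{X_1})=\tilde a,\qquad(1_{X_0}\otimes\gamma_V)(b\otimes1_Y)=\tilde b.\tag{4}$$
The map $Y\otimes V\to\operatorname{Hom}_{\mathbb C}(X_1,Y\otimes X_1)$ induced by $1\otimes a$ is injective, $U$-linear and degree-preserving. Its composite with $\gamma_V$ is induced by the morphism $\tilde a$. Hence $\gamma_V$ is a morphism in $\mathcal D$.

*Step 2: a test for naturality.* Consider formal tensor words whose letters are objects of $\mathcal A$ or the simple modules of Step 1. Define $\gamma$ on words by the hexagon rule. For a morphism $f:M\to N$ between words, put
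$$d(f)=(1_Y\otimes f)\gamma_M-\gamma_N(f\otimes1_Y).$$
Call $f$ *compatible* if $d(f)=0$. Compatible morphisms are closed under composition, tensor products and inverses. They include all morphisms of $\mathcal A$ and, by (4), the chosen probes.

Let $V,V'$ be words in the simple letters, and suppose they have compatible probes $b:X_0\to X_0\otimes V$ and $a:V'\otimes X_1\to X_1$ with $X_0,X_1\in\mathcal A$. We claim that every morphism
$$f:V\otimes X\to X'\otimes V'\qquad(X,X'\in\mathcal A)$$
is compatible.

The composite $g=(1\otimes1\otimes a)(1\otimes f\otimes1)(b\otimes1\otimes1)$ is a morphism $X_0\otimes X\otimes X_1\to X_0\otimes X'\otimes X_1$ in $\mathcal A$. Let $d_{sr}:X\otimes Y\to Y\otimes X'$ be the components of $d(f)$ in bases of $V$ and $V'$. Since $a$ and $b$ are compatible,
$$0=d(g)=(\gamma_{X_0}\otimes1)\Big(\sum_{r,s}b_r\otimes d_{sr}\otimes a_s\Big)(1\otimes\gamma_{X_1}).$$
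The outer factors are invertible. By linear independence all $d_{sr}$ vanish, which proves the claim.

*Step 3: naturality.* By the claim, $\sigma_{V,X}$ is compatible for every simple letter $V$ and every $X\in\mathcal A$. By the hexagon identity for $\sigma$, the same holds for every word $V$ in the simple letters. By (2) and (3), all such words have compatible probes. For the empty word, use the identity of the unit object.

Using $\sigma$, an arbitrary word is compatibly isomorphic both to one of the form $V\otimes X$ and to one of the form $X\otimes V$. The claim now shows that all morphisms between words are compatible.

Thus $\gamma$ is well defined and natural on the subcategory of words. It extends uniquely to finite sums and summands, and the hexagon identity persists.

*Step 4: the remaining axioms.* For $V\in\mathcal C_j$, naturality with respect to evaluation and coevaluation shows that
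$$(1_{V\otimes Y}\otimes\mathrm{ev})(1_V\otimes\gamma_{V^*}\otimes1_V)(\mathrm{coev}\otimes1_{Y\otimes V})$$
is inverse to $\gamma_V$. So $\gamma$ is invertible on $\widetilde{\mathcal A}$.

Any natural extension satisfying the first hexagon identity obeys (4), so it is unique by (1). The map $\tilde a$ is natural in $Y$, so (1) and (4) also give naturality in $Y$. Finally, the two sides of the second hexagon identity are two such extensions of $c_{-,Y\otimes Y'}$. By uniqueness they agree. ∎

## 5. Proof of Theorem 2

Let $c$ be a crossing of $(\mathcal A,\mathcal B)$. By Proposition 7 we may assume that $\mathcal A=\widetilde{\mathcal A}$ and $\mathcal B=\widetilde{\mathcal B}$.

**Lemma 8.** If $j$ is active on $\mathcal A$, there is a sign $s$ such that $c_{V,Y}=\sigma^s_{V,Y}$ for all $V\in\mathcal C_j$ and $Y\in\mathcal B$.

*Proof.* Fix a sign $s$ and write $\tau=\sigma^s$. For simple $V\in\mathcal C_j$ and $Y\in\mathcal B$, put
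$$m=\tau_{V,Y}^{-1}c_{V,Y},\qquad a=(\mathrm{ev}\otimes1_Y)(1_{V^*}\otimes m):V^*\otimes V\otimes Y\to Y.$$
For $X\in\mathcal A$, naturality of $c_{-,Y}$ with respect to $\tau_{V,X}$ gives
$$(1\otimes\tau_{V,X})(c_{V,Y}\otimes1)(1\otimes c_{X,Y})=(c_{X,Y}\otimes1)(1\otimes c_{V,Y})(\tau_{V,X}\otimes1).$$
Naturality of $\tau_{V,-}$ with respect to $c_{X,Y}$ gives the same identity with $\tau_{V,Y}$ in place of $c_{V,Y}$. Composing the inverse of the second identity with the first, we get
$$(1\otimes c_{X,Y}^{-1})(m\otimes1_X)(1\otimes c_{X,Y})=(\tau_{V,X}^{-1}\otimes1)(1_X\otimes m)(\tau_{V,X}\otimes1).$$
Tensor on the left with $V^*$ and apply $\mathrm{ev}$. Since $(\mathrm{ev}\otimes1_X)(1\otimes\tau_{V,X}^{-1})=(1_X\otimes\mathrm{ev})(\tau_{V^*,X}\otimes1)$, the result is
$$c_{X,Y}^{-1}(a\otimes1_X)(1\otimes c_{X,Y})=(1_X\otimes a)(\tau_{V^*\otimes V,X}\otimes1_Y).\tag{5}$$

Call the sign $s$ *bad* if, for some $V$ and $Y$, the map $a$ is nonzero on a nontrivial simple summand $I$ of $V^*\otimes V$. We show that at most one sign is bad.

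Suppose $s$ is bad. The restriction $a_I:I\otimes Y\to Y$ is a probe, so $I$ embeds in the $U$-module $\operatorname{End}_{\mathbb C}(Y)$. Hence $j$ is active on $Y$, and so $I\in\mathcal B$. Naturality of $c_{X,-}$ with respect to $a_I$ gives
$$c_{X,Y}^{-1}(a_I\otimes1_X)(1\otimes c_{X,Y})=(1_X\otimes a_I)(c_{X,I}^{-1}\otimes1_Y).$$
Compare this with (5) and cancel the probe. We obtain $c_{X,I}=\tau_{I,X}^{-1}=\sigma^{-s}_{X,I}$ for all $X\in\mathcal A$. By (F1), naturality and the hexagon identity, $c=\sigma^{-s}$ on $\mathcal C_j\times\mathcal C_j$.

But $\sigma^+\ne\sigma^-$ on $\mathcal C_j\times\mathcal C_j$, since they multiply the tensor square of a highest weight vector of weight $\lambda\neq0$ by $q^{\mp(\lambda,\lambda)}$. So the two signs cannot both be bad.

Take a sign $s$ that is not bad, and fix $Y$. For every simple $V\in\mathcal C_j$, the map $a$ factors through $\mathrm{ev}\otimes1_Y$. Hence $m=1_V\otimes t_V$ for an automorphism $t_V$ of $Y$. The hexagon identity gives
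$$c_{V\otimes V',Y}=\tau_{V\otimes V',Y}(1\otimes1\otimes t_Vt_{V'}).$$
By (F1), choose a simple $V'\in\mathcal C_j$ that is a summand of $V\otimes V'$. Naturality gives $t_{V'}=t_Vt_{V'}$, so $t_V=1$. ∎

Let $\varepsilon_j$ be the sign from Lemma 8 if $j$ is active on $\mathcal A$, and choose the other signs arbitrarily. Fix $Y\in\mathcal B$. For $X\in\mathcal A$, put $\rho_X=\mathrm{flip}\circ c_{X,Y}$, an automorphism of the vector space $X\otimes Y$.

We do not yet know that $R^\varepsilon$ is finite, so we regard
$$Z_X=(R^\varepsilon)^{-1}\rho_X,\qquad Z'_X=R^\varepsilon\rho_X^{-1}$$
as maps $X\otimes Y\to\prod_{\lambda,\mu}X_\lambda\otimes Y_\mu$. They are natural in $X$ and preserve the total weight. We claim that they preserve each $X_\lambda\otimes Y_\mu$.

Let $V\in\mathcal C_j$ with $j$ active on $\mathcal A$. Then $\rho_V=R^\varepsilon$ on $V\otimes Y$, so the hexagon identities give
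$$Z_{V\otimes X}=(R^\varepsilon_{23})^{-1}(R^\varepsilon_{13})^{-1}\rho_{13}\rho_{23}=(Z_X)_{23},$$
$$Z'_{X\otimes V}=R^\varepsilon_{13}R^\varepsilon_{23}\rho_{23}^{-1}\rho_{13}^{-1}=(Z'_X)_{13}.$$
By naturality, $Z_X$ commutes with the coefficients of every morphism $V\otimes X\to X$. Likewise, $Z'_X$ commutes with the coefficients of every morphism $X\to X\otimes V$. By Lemma 6(a), both maps commute with $K_{2\eta}\otimes1$ for every dominant $\eta\in Q_j$.

Let $Q'$ be the sum of the $Q_j$ with $j$ active on $\mathcal A$. The projection of $X$ onto the weight spaces in a coset of $Q'$ is an endomorphism of $X$. So $Z_X$ and $Z_X'$ commute with these projections as well.

They can therefore shift the weight in $X$ only by an element $\nu\in Q'$ with $q^{2(\eta,\nu)}=1$ for all the above $\eta$. The numbers $(\eta,\nu)$ are integers, $q$ is not a root of unity, and the $\eta$ span $Q'\otimes\mathbb R$. Hence $\nu=0$, which proves the claim.

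It follows that $R^\varepsilon=Z_X'\rho_X$ and $(R^\varepsilon)^{-1}=Z_X\rho_X^{-1}$ map $X\otimes Y$ into itself. On a vector of $X_\lambda\otimes Y_\mu$, terms of different degrees lie in different components. So $R^\varepsilon$ is finite on $X\otimes Y$. Now $c=\sigma^\varepsilon Z$, and $Z$ is a central factor by Lemma 5. The converse also follows from Lemma 5.

It remains to discuss the signs. Let $\alpha_i$ be a simple root of $\mathfrak g_j$. The term of degree $\alpha_i$ in $R^\varepsilon Z$ is zero if $\varepsilon_j=-$. If $\varepsilon_j=+$, it is $E_i\otimes F_i$ times an invertible operator. When $j$ is active on both categories, $E_i\otimes F_i$ is nonzero on some $X\otimes Y$, so $c$ determines $\varepsilon_j$.

Otherwise the $j$-th factor of $R^\varepsilon$ is diagonal for either sign. By Lemma 5, changing that sign only changes the central factor. ∎

## 6. Proof of Theorem 1

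**(1)⇔(2).** By Lemma 4, for any $\varepsilon$, condition (2) says exactly that $R^\varepsilon$ is finite on $X\otimes Y$ and on $Y\otimes X$ for all $X\in\mathcal A$ and $Y\in\mathcal B$. In particular, (2) holds for one reduced word if and only if it holds for all of them. If (2) holds, $\sigma^\varepsilon$ is a small braiding.

Conversely, by Theorem 2 a small braiding has the form $(\sigma^\varepsilon Z,\sigma^{\varepsilon'}Z')$. The two crossings agree on $\mathcal A\times\mathcal A$, so $\varepsilon_j=\varepsilon_j'$ whenever $j$ is active on $\mathcal A$. The other signs can be chosen freely. So we may take $\varepsilon=\varepsilon'$, and (2) follows.

**(3)⇒(2).** In a module of $\mathcal D(\mathsf u_\varphi)$, each set $\Omega(x)$ has only finitely many elements with $\varphi\ge0$. So $E_\beta$ is locally nilpotent there if $\varphi(\beta)\ge0$. In a module of $\mathcal D(\mathsf p_\varphi)$, the function $\varphi$ is bounded above on each $\Omega(x)$. So $E_{-\beta}$ is locally nilpotent there if $\varphi(\beta)<0$.

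For (2)⇒(3) we need two lemmas.

**Lemma 9.**

- (a) If $E_\beta$ is locally nilpotent on $X$ for all $\beta\notin-\Sigma$, then $X\in\mathcal D(\Sigma)$.
- (b) If all $T_w(E_i)$ are locally nilpotent on $X$, then $X\in\mathcal D(w\Phi^+)$.

*Proof.* (a) In (F4), put the root vectors with $\beta\notin-\Sigma$ on the right. Their ordered monomials send a given weight vector into a finite-dimensional space. The remaining monomials have weights in $-\mathbb N\Sigma$.

(b) The monomials $E_{i_N}^{r_N}\cdots E_{i_1}^{r_1}$ span $U^+$. We recall the standard Demazure module argument. Let $v$ be a lowest weight vector, of weight $\mu$, in a simple $V\in\mathcal C$. Put $V^{0}=\mathbb Cv$ and $V^{m}=\sum_rE_{i_m}^rV^{m-1}$.

By induction, $V^m$ is stable under all $F_i$. It is also stable under $E_{i_m}$, so by $\mathfrak{sl}_2$-theory it contains the weight $s_{i_m}\cdots s_{i_1}\mu$. Thus $V^N$ contains the highest weight vector, and $V^N=V$. By (F1), any fixed weight space of $U^+$ injects into $V$ for sufficiently antidominant $\mu$. This proves the spanning statement.

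Applying $T_w$, we see that $T_w(U^+)x$ is finite-dimensional for every $x\in X$. The triangular decomposition $U=T_w(U^-)U^0T_w(U^+)$ now gives (b). ∎

**Lemma 10.** If (2) holds, then $\mathcal A\subset\mathcal D(w\Phi^+)$ for some $w\in W$.

*Proof.* Choose $w$ of maximal length such that $U^-[w]x$ is finite-dimensional for every vector $x$ in every object of $\mathcal A$. The identity element has this property. By (F3), the property says that the negative root vectors of one, equivalently every, reduced word of $w$ are locally nilpotent on $\mathcal A$. We show that every $T_w(E_i)$ is locally nilpotent on $\mathcal A$.

Suppose $ws_i>w$. By maximality, $T_w(F_i)$ is not locally nilpotent on $\mathcal A$. The elements $T_w(E_i)$ and $T_w(F_i)$ are opposite root vectors for some reduced word of $w_0$. Since $\mathcal A\subset\mathcal B$, condition (2) for that word shows that $T_w(E_i)$ is locally nilpotent on $\mathcal A$.

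Suppose $w'=ws_i<w$. Then $T_w(E_i)=-T_{w'}(F_i)K_{w'\alpha_i}$. Here $T_{w'}(F_i)$ is a negative root vector for a reduced word of $w$, so it is locally nilpotent on $\mathcal A$. Hence so is $T_w(E_i)$.

Lemma 9(b) completes the proof. ∎

**(2)⇒(3).** Let $\Gamma\subset\operatorname{Hom}(Q,\mathbb R)$ be the convex cone of functionals that are bounded above on $\Omega(x)$ for every weight vector $x$ in every object of $\mathcal A$. By Lemma 10, $\Gamma$ contains a Weyl chamber. So it has an interior point $\varphi_0$. Let $W'$ be the stabiliser of $\Gamma$ in $W$, and put
$$\varphi=\sum_{g\in W'}g\varphi_0.$$
Then $\varphi$ is a $W'$-invariant interior point of $\Gamma$. We claim that
$$E_\beta\text{ is locally nilpotent on }\mathcal A\iff\varphi(\beta)\ge0.\tag{6}$$

If $\varphi(\beta)\ge0$, some nearby $\psi\in\Gamma$ has $\psi(\beta)>0$. Hence $E_\beta$ is locally nilpotent on $\mathcal A$.

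Now suppose that $\varphi(\beta)<0$ and that $E_\beta$ is locally nilpotent on $\mathcal A$. By the previous paragraph, so is $E_{-\beta}$. Together with $K_\beta^{\pm1}$ these elements generate a copy of $U_{q_\beta}\mathfrak{sl}_2$, where $q_\beta=q^{(\beta,\beta)/2}$. This algebra acts locally finitely on $\mathcal A$.

Let $x\ne0$ be a weight vector of weight $\lambda$. Its $K_\beta$-eigenvalue is $\pm q_\beta^{\,n}$ for a unique integer $n$. A vector of weight $\lambda+\nu$ then has eigenvalue $\pm q_\beta^{\,n+\langle\nu,\beta^\vee\rangle}$. By finite-dimensional $\mathfrak{sl}_2$-theory, $\Omega(x)$ is stable under $\nu\mapsto s_\beta\nu-n\beta$.

Hence $s_\beta\Gamma=\Gamma$, that is, $s_\beta\in W'$. This gives $\varphi(\beta)=0$, a contradiction, and (6) is proved.

By (6) and Lemma 9(a), $\mathcal A\subset\mathcal D(\mathsf u_\varphi)$. If $\varphi(\beta)>0$, then $E_{-\beta}$ is not locally nilpotent on $\mathcal A$, so $E_\beta$ is locally nilpotent on $\mathcal B$ by condition (2). Lemma 9(a) now gives $\mathcal B\subset\mathcal D(\mathsf p_\varphi)$.

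**Maximality.** It remains to show that $\mathcal D(\mathsf u_\varphi)\subset\mathcal D(\mathsf u_\psi)$ and $\mathcal D(\mathsf p_\varphi)\subset\mathcal D(\mathsf p_\psi)$ together imply $\mathsf p_\varphi=\mathsf p_\psi$.

Twisting a parabolic Verma module of highest weight $0$ by a suitable $T_w$ gives a module generated in weight $0$ whose set of weights is $-\mathbb N\mathsf u_\varphi$. It lies in $\mathcal D(\mathsf u_\varphi)$, hence in $\mathcal D(\mathsf u_\psi)$. So $\psi>0$ on $\mathsf u_\varphi$. Thus $\mathsf u_\varphi\subset\mathsf u_\psi$, or equivalently $\mathsf p_\psi\subset\mathsf p_\varphi$.

Every root of $\mathsf p_\varphi$ lies in a positive system $w\Phi^+\subset\mathsf p_\varphi$. A twisted Verma module with set of weights $-\mathbb Nw\Phi^+$ lies in $\mathcal D(\mathsf p_\varphi)$, hence in $\mathcal D(\mathsf p_\psi)$. So $\psi\ge0$ on $w\Phi^+$. Thus $\mathsf p_\varphi\subset\mathsf p_\psi$. ∎

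## 7. Central factors and the proof of Corollary 3

We do not describe the central factors further for arbitrary subcategories. For the usual categories they are scalar.

**Proposition 11.** Suppose that each of $\mathcal A$ and $\mathcal B$ satisfies one of the following conditions:

- (a) it lies between $\mathcal C$ and $\mathcal O$ and is closed under subquotients;
- (b) it contains $\mathcal O$.

Then every central factor acts on $X_\lambda\otimes Y_\mu$ by a scalar $\chi(\lambda,\mu)$ independent of $X$ and $Y$. The function $\chi$ is bimultiplicative and depends only on $\lambda$ and $\mu$ modulo $Q$.

*Proof.* Fix $Y$. If $M\in\mathcal A$ is a highest weight module or a dual Verma module, then $\operatorname{End}(M)=\mathbb C$, so $Z_{M,Y}=1\otimes h$ for an automorphism $h$ of $Y$. By naturality with respect to the simple quotient or simple submodule, $h=h(\lambda)$ depends only on the highest weight $\lambda$. Also $h(0)=1$.

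We show that $Z_{X,Y}$ acts on $X_\lambda\otimes Y$ as $1\otimes t(\lambda)$, with $t(\lambda)$ independent of $X$.

*Case (a).* Let $x\in X_\lambda$. For sufficiently dominant $\nu$, (F1) gives a $U^+$-linear map $V(\nu)^*\to X$ sending the lowest weight vector to $x$. It corresponds to a singular vector in $V(\nu)\otimes X$ of the form $v_\nu\otimes x$ plus terms of lower weight in $V(\nu)$.

Apply naturality to the highest weight module generated by this vector, and compare the $v_\nu$-components. This gives
$$Z_{X,Y}(x\otimes y)=x\otimes h(\nu)^{-1}h(\nu+\lambda)y.$$
The same $\nu$ can be used for any two vectors of weight $\lambda$ in any two modules, so the operator on $Y$ depends only on $\lambda$.

*Case (b).* Let $m$ generate the Verma module $M(0)$. The module $X\otimes M(0)$ is free over $U^-$ on $X\otimes m$. So each $\xi\in X_\lambda^*$ gives a morphism from $X\otimes M(0)$ to the dual Verma module of highest weight $\lambda$. It sends $x\otimes m$, for $x\in X_\lambda$, to $\xi(x)$ times the top vector. Naturality for all $\xi$ shows that $Z_{X,Y}=1\otimes h(\lambda)$ on $X_\lambda\otimes Y$.

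The same argument applies to the central factor $Z_{21}^{-1}$ of $(\mathcal B,\mathcal A)$. So $Z$ is a scalar $\chi(\lambda,\mu)$ on $X_\lambda\otimes Y_\mu$, independent of $X$ and $Y$. It is bimultiplicative by the definition of a central factor.

Since $Z$ commutes with $U\otimes U$, the function $\chi$ is constant in each variable on the weights of a simple module. The adjoint modules then show that $\chi$ is trivial on $Q$ in each variable. ∎

*Proof of Corollary 3.* (a) No root vector is locally nilpotent on all of $\mathcal D$, as highest and lowest weight Verma modules show. So for $\mathcal B=\mathcal D$, condition (2) of Theorem 1 says that all root vectors are locally nilpotent on $\mathcal A$. By (F4), this is equivalent to local finiteness.

(b) Apply Theorem 1 with $\mathcal B=\mathcal A$. Every $\mathsf u_\varphi$ lies in a positive system. For regular $\varphi$, the set $\mathsf u_\varphi=\mathsf p_\varphi$ is a positive system, and all positive systems arise this way.

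(c) If $\mathsf p_\varphi\supset\Phi^+$, then $\mathcal D(\mathsf u_\varphi)$ satisfies condition (a) of Proposition 11 and $\mathcal D(\mathsf p_\varphi)$ satisfies condition (b).

(d) By Proposition 11, a central factor of $(\mathcal C,\mathcal B)$ or $(\mathcal B,\mathcal C)$ is a pairing of the finite group $P/Q$ with the divisible group $\mathfrak h^*/Q$. It is therefore trivial. Every index is active on $\mathcal C$, so by Theorem 2 the small braidings are exactly the $2^k$ distinct families $\sigma^\varepsilon$. ∎
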